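\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\nH}{\nabla_H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\tv}{\widetilde v}
\newcommand{\fT}{\mathfrak T}
\allowdisplaybreaks

\begin{document}
\title[$z$-weak solutions: a short proof]{A short proof of the global well-posedness of $z$-weak solutions to the primitive equations without vertical diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Primitive equations, $z$-weak solutions, horizontal diffusivity, Galerkin method.}
\subjclass[2020]{35Q86, 86A05, 86A10.}

\begin{abstract}
We give a short, self-contained proof of a theorem of Li and Yuan: the three dimensional primitive equations with full viscosity and only horizontal diffusivity, posed in a cylinder, are globally well-posed whenever the initial datum and its vertical derivative are square integrable. The proof applies one Galerkin scheme to the original system and bounds one quantity in two ways. It needs no artificial diffusivity, no localization in space, and no earlier result on the primitive equations.
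\end{abstract}
\maketitle

\section{Introduction}
The primitive equations are the basic hydrostatic model of the ocean and the atmosphere. With full viscosity and diffusivity, they have global weak solutions \cite{LTW} and local strong solutions \cite{GMR}. Cao and Titi \cite{CT} proved that the strong solutions are global, see also \cite{Kob,KZ,HK}. Between these two classes lie the $z$-weak solutions, whose vertical derivative has finite energy. Tachim Medjo \cite{TM} proved their global existence and uniqueness under an additional $L^6$ assumption on the data, which was removed by Ju \cite{Ju}.

Horizontal mixing dominates in geophysical flows, and this motivates models with partial dissipation. For full viscosity and only horizontal diffusivity, Cao, Li, and Titi \cite{CLT14} obtained global solutions for periodic $H^2$ data. Li and Yuan \cite{LY} then established the global well-posedness of $z$-weak solutions in a cylinder, and Wang and Ziane \cite{WZ} recently treated $H^1$ data with a no-slip bottom. For systems with only horizontal dissipation, see \cite{CLT17,HSW,SS}.

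The aim of this paper is to give a simpler proof of the theorem of Li and Yuan. It concerns the system
\begin{gather*}
\partial_tv+(v\cdot\nH)v+w\partial_zv+\nH p-\nu_1\Delta_Hv-\nu_2\partial_z^2v+fk\times v=0,\\
\partial_zp+T=0,\qquad \nH\cdot v+\partial_zw=0,\\
\partial_tT+v\cdot\nH T+w\partial_zT-\kappa\Delta_HT=0
\end{gather*}
for the horizontal velocity $v=(v_1,v_2)$, the vertical velocity $w$, the pressure $p$, and the temperature $T$. Here $\nH=(\partial_x,\partial_y)$, $\Delta_H=\partial_x^2+\partial_y^2$, and $k\times v=(-v_2,v_1)$. The constants $\nu_1=1/Re_1$, $\nu_2=1/Re_2$, and $\kappa=1/R_T$ are positive, and the Coriolis parameter $f$ is a constant or any bounded function of $(x,y)$.

The domain is $\Omega=M\times(-h,0)$, where $M\subset\mathbb R^2$ is bounded and smooth. Its top, bottom, and side are denoted by $\Gamma_u$, $\Gamma_b$, and $\Gamma_s$. We require $w=0$ on $\Gamma_u\cup\Gamma_b$ and, with a constant $\alpha_T\geq0$,
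\begin{gather}
v=0,\ \ \partial_nT+\alpha_TT=0\ \text{ on }\Gamma_s,\qquad \partial_zv=0\ \text{ on }\Gamma_u\cup\Gamma_b,\label{BC}\\
(v,T)|_{t=0}=(v_0,T_0).\label{IC}
\end{gather}
Set
\begin{gather*}
w(v)=-\int_{-h}^z\nH\cdot v\,d\xi,\qquad D_v=v\cdot\nH+w(v)\partial_z,\\
S=\int_{-h}^z\nH T\,d\xi,\qquad F=S-fk\times v.
\end{gather*}
After integration in $z$ of the equations for $w$ and $p$, the system becomes
\begin{gather}
\partial_tv+D_vv-\nu_1\Delta_Hv-\nu_2\partial_z^2v+\nH p_s(x,y,t)=F,\label{Ev}\\
\nH\cdot\overline v=0,\label{Ediv}\\
\partial_tT+D_vT-\kappa\Delta_HT=0.\label{ET}
\end{gather}
Here and below, $\overline\phi=\frac1h\int_{-h}^0\phi\,dz$ and $\widetilde\phi=\phi-\overline\phi$. The velocity spaces are
\begin{align*}
\mathcal H&=\{v\in L^2(\Omega):\ \nH\cdot\overline v=0\text{ in }M,\ \overline v\cdot n=0\text{ on }\partial M\},\\
\mathcal V&=\{v\in\mathcal H\cap H^1(\Omega):\ v=0\text{ on }\Gamma_s\},\\
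\mathcal D&=\{v\in\mathcal V\cap H^2(\Omega):\ \partial_zv=0\text{ on }\Gamma_u\cup\Gamma_b\}.
\end{align*}
We write $\|\cdot\|$ and $\ip{\cdot}{\cdot}$ for the norm and the inner product of $L^2(\Omega)$, and we abbreviate $U=(v,T)$ and $\phi_z=\partial_z\phi$. The class of solutions is that of \cite{LY}.

\begin{definition}\label{def}
Let $U_0=(v_0,T_0)\in\mathcal H\times L^2(\Omega)$ and $\partial_zU_0\in L^2(\Omega)$. We call $U=(v,T)$ a $z$-weak solution on $[0,\fT]$ if
\begin{align*}
&U\in C([0,\fT];\mathcal H\times L^2),\qquad U_z\in L^\infty(0,\fT;L^2),\\
&(v,v_z)\in L^2(0,\fT;H^1),\qquad (\nH T,\nH T_z)\in L^2(0,\fT;L^2),\\
&\sqrt t\,(\nabla v,\nH T)\in L^\infty(0,\fT;L^2)\cap L^2(0,\fT;H^1),\qquad \sqrt t\,\partial_tU\in L^2(0,\fT;L^2),
\end{align*}
if \eqref{Ev}--\eqref{ET} hold a.e.\ for some $p_s$, and if \eqref{BC}--\eqref{IC} are satisfied. The solution is global if this is so for every $\fT>0$.
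\end{definition}

\begin{theorem}[Li--Yuan \cite{LY}]\label{thm}
For every $U_0\in\mathcal H\times L^2(\Omega)$ with $\partial_zU_0\in L^2(\Omega)$, problem \eqref{BC}--\eqref{ET} has a unique global $z$-weak solution $U$. It depends continuously on the datum: any other $z$-weak solution $\widehat U=(\widehat v,\widehat T)$, with datum $\widehat U_0$, satisfies
\[
\sup_{0\leq t\leq\fT}\|U-\widehat U\|^2+\int_0^{\fT}\big(\|\nabla(v-\widehat v)\|^2+\|\nH(T-\widehat T)\|^2\big)dt\leq C_*\|U_0-\widehat U_0\|^2,
\]
where $C_*$ depends on $U$ and $\fT$ but not on $\widehat U$.
\end{theorem}

\begin{remark}
The proof in \cite{LY}, the only one known to us, adds a vertical diffusivity and develops a global $H^1$ theory for the regularized system. It then derives a second set of estimates for rough data and passes to the limit by means of bounds in dual spaces. It imports the local existence theory of \cite{GMR}, the hydrostatic Stokes regularity of \cite{Zia}, and, as its key short time estimate, the local in space argument of \cite[Proposition 3.2]{CLT17}. None of this is needed here.

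Instead, everything rests on the quantity
\[
Q=\int_\Omega|\tv|^2|v_z|^2\,dxdydz,
\]
which controls the growth of $\|v_z\|$. Near $t=0$, interpolation bounds $Q$ and gives a Riccati type inequality. Away from $t=0$, $Q$ is part of the dissipation in the $L^4$ estimate of $\tv$. Two observations join these facts into a proof. First, testing the equations with the solution minus a fixed low-mode part of the datum makes the Riccati coefficient uniformly small, and also gives strong continuity at $t=0$. Second, the resulting life-span does not depend on $\|\partial_zT_0\|$, so only the velocity has to be controlled in order to continue the solution.
\end{remark}

\begin{remark}
Several ingredients come from earlier work. The closest is that of Ju \cite[Section 4]{Ju}, who obtained the short time bound on $v_z$, for full diffusivity and slip conditions on the side, from a Riccati inequality with coefficient $\|\nH v\|^2$. Inequality \eqref{Ric} is a variant of his, and Proposition \ref{shift} makes the smallness of its coefficient uniform over the approximations. Time intervals of small dissipation are also used in \cite{KZ}, and splitting a datum into a smooth part and a small part is a familiar device for the Navier--Stokes equations. Estimating $\tv$ in order to remove the pressure is the idea of Cao and Titi \cite{CT}. The pairing of an $L^4$ estimate with the $L^2$ estimate of $v_z$ appears in \cite{HK}, and in a very direct form in \cite[Section 2]{Kas}. Local $z$-weak solutions for the velocity alone were constructed without regularization in \cite{HSW}, and product Galerkin bases appear in \cite{SS,WZ}. The anisotropic inequalities below and the uniqueness argument are standard, cf.\ \cite{CLT17,Ju,LY}.
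\end{remark}

Section \ref{secpre} contains the inequalities and the Galerkin basis. The differential inequalities are derived in Section \ref{secest}, a local solution is constructed in Section \ref{secloc}, and Theorem \ref{thm} is proved in Section \ref{secproof}.

Constants $C$ depend only on $\Omega,\nu_1,\nu_2,\kappa,\alpha_T$, and $f$. Any further dependence is shown by subscripts.

\section{Preliminaries}\label{secpre}
We quote only the following classical facts about the plane domain $M$, see \cite{Tem} and \cite[Chapter 2]{Gri}.
\begin{itemize}
\item[(a)] The Ladyzhenskaya inequality $\|g\|_{L^4(M)}^2\leq C\|g\|_{L^2(M)}\|g\|_{H^1(M)}$ holds.
\item[(b)] The orthogonal complement in $L^2(M)$ of the divergence free fields tangent to $\partial M$ is $\nH H^1(M)$. Hence $\mathcal H^\perp=\nH H^1(M)$ in $L^2(\Omega)$.
\item[(c)] Let $B$ be the no-slip Stokes operator on $M$, or $-\Delta_H$ with the Dirichlet condition or the condition $\partial_ng+\alpha_Tg=0$. Then $B$ has an orthonormal basis of eigenfunctions in $C^\infty(\overline M)$, its eigenvalues are nonnegative and tend to infinity, and $\|g\|_{H^2(M)}\leq C\|(g,Bg)\|_{L^2(M)}$ on its domain.
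\end{itemize}

For $\phi$ defined on $\Omega$, let $|\phi|_q$ be the function $\|\phi(x,y,\cdot)\|_{L^q(-h,0)}$ on $M$, and set
\begin{gather*}
\|\phi\|_{p,q}=\big\||\phi|_q\big\|_{L^p(M)},\qquad [\phi]=\|(\phi,\nH\phi)\|,\\
\Lambda(\phi)=1+\big(1+\|(\phi,\phi_z)\|^2\big)[(\phi,\phi_z)]^2.
\end{gather*}
By Definition \ref{def}, $\Lambda(U)\in L^1(0,\fT)$ for a $z$-weak solution. If $\phi=0$ on $\Gamma_s$, then $[\phi]\leq C\|\nH\phi\|$ by the Poincar\'e inequality.

\begin{lemma}\label{lem1}
Whenever the right-hand sides are finite, one has
\begin{gather}
\|\phi\|_{4,2}^2\leq C\|\phi\|[\phi],\label{Lad}\\
|\phi|_\infty\leq C|(\phi,\phi_z)|_2,\qquad|\widetilde\phi|_\infty^2\leq2|\phi|_2|\phi_z|_2,\qquad|w(v)|_\infty\leq C|\nH v|_2,\label{oneD}\\
\|\phi\|_{4,\infty}^4+\|\phi_z\|_{4,2}^4+\|\nH\phi\|_{2,\infty}^2\leq C\Lambda(\phi).\label{Lam}
\end{gather}
\end{lemma}

\begin{proof}
The Minkowski inequality gives $\|\phi\|_{4,2}^2\leq\int_{-h}^0\|\phi\|_{L^4(M)}^2dz$, so \eqref{Lad} follows from (a) and the Cauchy--Schwarz inequality. The bounds \eqref{oneD} follow by integration in $z$. For the second, note that each component of $\widetilde\phi$ vanishes at some height and that $|\widetilde\phi|_2\leq|\phi|_2$. Finally, \eqref{Lam} follows from \eqref{Lad} and \eqref{oneD}.
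\end{proof}

The H\"older inequality, first in $z$ and then on $M$, gives
\begin{equation}\label{tri}
|\ip{\beta\cdot\nH\phi+\gamma\phi_z}{\psi}|\leq\big(\|\beta\|_{4,2}\|\nH\phi\|_{2,\infty}+\|\gamma\|_{2,\infty}\|\phi_z\|_{4,2}\big)\|\psi\|_{4,2}.
\end{equation}
Together with Lemma \ref{lem1}, it also gives, for $\varphi=v$ or $\varphi=(v,T)$,
\begin{equation}\label{Dv}
\begin{aligned}
\|D_v\varphi\|&\leq\|v\|_{4,\infty}\|\nH\varphi\|_{4,2}+\|w(v)\|_{4,\infty}\|\varphi_z\|_{4,2}\\
&\leq C\Lambda(\varphi)^{\frac14}\|\nH\varphi\|^{\frac12}[\nH\varphi]^{\frac12}.
\end{aligned}
\end{equation}
For $v\in\mathcal D$, the field $(v,w(v))\in H^1(\Omega)$ is divergence free and tangent to $\partial\Omega$. Therefore
\begin{equation}\label{skew}
\ip{D_v\phi}{\psi}=-\ip{\phi}{D_v\psi},\qquad\phi,\psi\in H^1(\Omega).
\end{equation}
If moreover $v$ and $\phi$ are smooth and $\phi_z=0$ on $\Gamma_u\cup\Gamma_b$, then integration by parts in $z$ and $\ip{D_v\phi_z}{\phi_z}=0$ yield
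\begin{equation}\label{zid}
\ip{D_v\phi}{-\phi_{zz}}=\ip{v_z\cdot\nH\phi-(\nH\cdot v)\phi_z}{\phi_z}.
\end{equation}

Let $\mathbb P$ be the orthogonal projection onto $\mathcal H$. The dissipation operators and their quadratic forms are
\begin{align*}
A_1v&=-\mathbb P(\nu_1\Delta_Hv+\nu_2v_{zz}),&a_1(v)&=\nu_1\|\nH v\|^2+\nu_2\|v_z\|^2,\\
A_2T&=-\kappa\Delta_HT,&a_2(T)&=\kappa\|\nH T\|^2+\kappa\alpha_T\|T\|_{L^2(\Gamma_s)}^2.
\end{align*}
We put $AU=(A_1v,A_2T)$ and $a(U)=a_1(v)+a_2(T)$, and write $a_i(\cdot,\cdot)$ for the associated bilinear forms.

Let $\chi_l$, $l\geq0$, be the functions $\cos(l\pi z/h)$, normalized in $L^2(-h,0)$. Take the Stokes eigenfunctions times $\chi_0$, together with the $\mathbb R^2$-valued Dirichlet eigenfunctions times $\chi_l$, $l\geq1$. They form an orthonormal basis $\{e_j\}\subset\mathcal D$ of $\mathcal H$ with $A_1e_j=\lambda_je_j$, and we order it so that $\lambda_j\uparrow\infty$. The Robin eigenfunctions times $\chi_l$, $l\geq0$, form an orthonormal basis $\{\vartheta_j\}$ of $L^2(\Omega)$, in any order, of eigenfunctions of $A_2$. All these functions are smooth on $\overline\Omega$, are eigenfunctions of $\partial_z^2$, and have zero $z$-derivative on $\Gamma_u\cup\Gamma_b$. In either basis, $P_n$ denotes the orthogonal projection onto the first $n$ elements, and $P_nU=(P_nv,P_nT)$.

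\begin{lemma}\label{lem2}
(i) If $\phi,\phi_z\in L^2(\Omega)$, then $\|\partial_zP_n\phi\|\leq\|\phi_z\|$.

(ii) If $v\in\mathcal D$, then $\|v\|_{H^2}\leq C\|(v,A_1v)\|$, and $P_nv\to v$ in $H^2$. If $T$ is a finite combination of the $\vartheta_j$, then $[\nH T]\leq C\|(T,A_2T)\|$.

(iii) If $v\in L^2(s,t;\mathcal D)\cap H^1(s,t;\mathcal H)$, then $v\in C([s,t];\mathcal V)$, and $a_1(v)$ and $\|v_z\|^2$ are absolutely continuous, with derivatives $2\ip{\partial_tv}{A_1v}$ and $-2\ip{\partial_tv}{v_{zz}}$.
\end{lemma}

\begin{proof}
(i) If $b$ is a basis function with vertical factor $\chi_l$, then $\ip{\phi_z}{b_z}=(l\pi/h)^2\ip{\phi}{b}$, with no boundary condition on $\phi$. Hence the functions $b_z$ are mutually orthogonal, and $\partial_zP_n\phi$ is an orthogonal projection of $\phi_z$.

(ii) Let $v$ first be a finite combination of the $e_j$. The operators $-\mathbb P\Delta_H$ and $-\partial_z^2$ are diagonal and nonnegative in this basis, so $\|\mathbb P\Delta_Hv\|+\|v_{zz}\|\leq C\|A_1v\|$. Also $\|\nH v_z\|^2=\ip{\mathbb P\Delta_Hv}{v_{zz}}$. The horizontal derivatives are bounded by applying (c) to the coefficient of each $\chi_l$, and the same argument applies to $T$. For general $v\in\mathcal D$, the identity $\ip{A_1v}{e_j}=a_1(v,e_j)=\lambda_j\ip{v}{e_j}$ shows that $A_1P_nv=P_nA_1v$. Thus $P_nv$ is a Cauchy sequence in $H^2$, and the estimate passes to its limit $v$.

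(iii) The formulas are clear for $P_nv$ and for $P_nv-P_mv$. By (ii), $P_nv\to v$ in $L^2(s,t;\mathcal D)\cap H^1(s,t;\mathcal H)$. The first formula then gives convergence in $C([s,t];\mathcal V)$, and both formulas pass to the limit.
\end{proof}

\section{A priori estimates}\label{secest}
The $n$-th \emph{Galerkin solution} is the function $U=(v,T)$, with values in the range of $P_n$ and with $U(0)=P_nU_0$, that solves
\begin{equation}\label{abs}
\partial_tU+AU=\Pi\big((F,0)-D_vU\big)
\end{equation}
with $\Pi=P_n$. This is a polynomial system of ordinary differential equations, and its solution is global by Proposition \ref{energy} below.

By (b) and \eqref{Dv}, a $z$-weak solution also satisfies \eqref{abs} for a.e.\ $t>0$, with $\Pi$ the orthogonal projection onto $\mathcal H\times L^2$. Lemma \ref{lem2}(iii) applies to it on each interval $[s,\fT]$ with $s>0$. In this section $U$ is a solution of either kind, unless stated otherwise, and differential inequalities hold for a.e.\ $t>0$.

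\subsection{Low-order energy estimates}

\begin{proposition}\label{energy}
One has
\[
\sup_{0\leq t\leq\fT}\|U\|^2+\int_0^{\fT}a(U)\,dt\leq Ce^{C\fT}\|U_0\|^2.
\]
\end{proposition}

\begin{proof}
Test \eqref{abs} with $U$. By \eqref{skew},
\[
\frac12\frac d{dt}\|U\|^2+a(U)=\ip Sv\leq\frac12a_2(T)+C\|v\|^2.
\]
Apply the Gr\"onwall inequality, using the continuity of $U$ at $t=0$.
\end{proof}

The next estimate is needed only for exact solutions.

\begin{proposition}\label{L4}
For a $z$-weak solution, $\rho=|\tv|^2$ satisfies
\[
\frac d{dt}\|\rho\|^2+4\nu_2Q\leq C\big(1+\|\nH U\|^2\big)\big(1+\|\rho\|^2\big).
\]
\end{proposition}

\begin{proof}
Subtract from \eqref{Ev} its vertical average. Using $D_vv=D_v\tv+v\cdot\nH\overline v$ and integrating by parts in $z$ in the average of $D_v\tv$, we get
\begin{gather*}
\partial_t\tv+D_v\tv-\nu_1\Delta_H\tv-\nu_2\tv_{zz}+fk\times\tv=R,\\
R=\overline{\tv\cdot\nH\tv+(\nH\cdot\tv)\tv}-\tv\cdot\nH\overline v+\widetilde S.
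\end{gather*}
The three terms of $R$ obey the single pointwise bound
\[
|R|\leq C|\nH U|_2\big(|\tv|_2+|\tv|+1\big).
\]
By the H\"older inequality in $z$, it follows that
\[
\int_{-h}^0|R||\tv|^3dz\leq C|\nH U|_2\big(1+|\tv|_4^4\big)=C|\nH U|_2\big(1+|\rho|_2^2\big).
\]
Now test the equation with $\rho\tv$. This is legitimate, since for positive times $\tv$ is locally in $H^1_tL^2\cap L^\infty_tL^6$, and $\tv(t)\in H^2\subset L^\infty$ for a.e.\ $t$. The Coriolis term vanishes, and the transport term equals $\frac12\ip{D_v\rho}{\rho}=0$. Thus, by \eqref{Lad},
\[
\frac14\frac d{dt}\|\rho\|^2+\nu_1\big\||\tv||\nH\tv|\big\|^2+\nu_2Q\leq C\|\nH U\|\big(1+\|\rho\|[\rho]\big).
\]
Since $[\rho]\leq\|\rho\|+2\||\tv||\nH\tv|\|$, the Young inequality finishes the proof.
\end{proof}

\subsection{Estimates of $(\partial_zv,\partial_zT)$}

\begin{proposition}\label{vz}
The function $u=v_z$ satisfies
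\[
\frac d{dt}\|u\|^2+a_1(u)\leq C\|\nH v\|^2\|u\|^2+2\|\nH T\|\|u\|+CQ.
\]
\end{proposition}

\begin{proof}
We claim that every $v\in\mathcal D$ satisfies
\begin{equation}\label{static}
\ip{A_1v+D_vv}{-v_{zz}}\geq\frac12a_1(u)-C\|\nH v\|^2\|u\|^2-CQ.
\end{equation}
Both sides are continuous in $v\in H^2$, so by Lemma \ref{lem2}(ii) we may assume that $v$ is a finite combination of the $e_j$. Then $\ip{A_1v}{-v_{zz}}=a_1(u)$. By \eqref{zid}, $\ip{D_vv}{-v_{zz}}$ is a sum of integrals of the form $\pm\int_\Omega u_iu_j\partial v_l$, where $\partial$ is a horizontal derivative. Write $v=\overline v+\tv$, and integrate by parts in the terms containing $\tv$. By \eqref{Lad},
\begin{align*}
|\ip{D_vv}{v_{zz}}|&\leq C\|\nH\overline v\|_{L^2(M)}\|u\|_{4,2}^2+C\int_\Omega|\tv||u||\nH u|\\
&\leq C\big(\|\nH v\|\|u\|+Q^{\frac12}\big)\|\nH u\|,
\end{align*}
and \eqref{static} follows from the Young inequality.

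For both kinds of solutions, $(-v_{zz},0)$ lies in the range of $\Pi$. Test \eqref{abs} with it, and use \eqref{static} together with $\ip F{-v_{zz}}=\ip{F_z}u=\ip{\nH T}u$.
\end{proof}

\begin{proposition}\label{Tz}
A Galerkin solution satisfies
\[
\frac d{dt}\|T_z\|^2+a_2(T_z)\leq C\Lambda(v)\|T_z\|^2+C\|\nH T\|^2.
\]
\end{proposition}

\begin{proof}
Test \eqref{abs} with $(0,-T_{zz})$. By \eqref{zid}, \eqref{tri}, and Lemma \ref{lem1},
\begin{align*}
\frac12\frac d{dt}\|T_z\|^2+a_2(T_z)&=-\ip{v_z\cdot\nH T-(\nH\cdot v)T_z}{T_z}\\
&\leq C\Lambda(v)^{\frac14}\big(\|\nH T\|+[T_z]\big)\|T_z\|^{\frac12}[T_z]^{\frac12}+C\Lambda(v)^{\frac12}\|T_z\|[T_z]\\
&\leq\frac\kappa2[T_z]^2+\|\nH T\|^2+C\Lambda(v)\|T_z\|^2.
\end{align*}
It remains to note that $\kappa[T_z]^2\leq a_2(T_z)+\kappa\|T_z\|^2$ and $\Lambda\geq1$.
\end{proof}

\subsection{Estimates of $(\nH v,\nH T)$ and $(\partial_tv,\partial_tT)$}

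\begin{proposition}\label{H1}
A Galerkin solution satisfies
\begin{equation}\label{H1U}
\frac d{dt}a(U)+\|\partial_tU\|^2+\frac12\|AU\|^2\leq C\Lambda(U)a(U)+C[U]^2,
\end{equation}
and a $z$-weak solution satisfies
\begin{equation}\label{H1v}
\frac d{dt}a_1(v)\leq C\Lambda(v)a_1(v)+C[U]^2.
\end{equation}
\end{proposition}

\begin{proof}
Take the squared $L^2$ norm of both sides of \eqref{abs}. Since $\|F\|\leq C[U]$,
\[
\|\partial_tU\|^2+\frac d{dt}a(U)+\|AU\|^2\leq2\|D_vU\|^2+C[U]^2.
\]
By \eqref{Dv} and Lemma \ref{lem2}(ii),
\begin{align*}
2\|D_vU\|^2&\leq C\Lambda(U)^{\frac12}a(U)^{\frac12}\|(U,AU)\|\\
&\leq\frac12\|(U,AU)\|^2+C\Lambda(U)a(U).
\end{align*}
This proves \eqref{H1U}. The same two lines, applied to the velocity component of \eqref{abs} with $(v,A_1,a_1)$ in place of $(U,A,a)$, prove \eqref{H1v}.
\end{proof}

\section{Local solutions with life-span independent of $\|\partial_zT_0\|$}\label{secloc}
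We begin with a shifted form of the energy inequality.

\begin{proposition}\label{shift}
Let $\|U_0\|\leq K$ and $n\geq m$, and let $(v,T)$ be the $n$-th Galerkin solution. Let $(\varphi,\varphi_0,i)$ stand for $(v,v_0,1)$ or $(T,T_0,2)$. Then, for $0\leq t\leq1$,
\[
\|\varphi(t)-P_m\varphi_0\|^2+2\int_0^ta_i(\varphi)\,ds\leq\|\varphi_0-P_m\varphi_0\|^2+C_{K,m}\sqrt t.
\]
\end{proposition}

\begin{proof}
Put $\psi=P_m\varphi_0$, so that $\|\psi\|_{C^1(\overline\Omega)}\leq C_{K,m}$. Let $G=F$ if $i=1$, and $G=0$ if $i=2$. Testing the equation for $\varphi$ with $\varphi-\psi$ and using \eqref{skew}, we find
\[
\frac12\frac d{dt}\|\varphi-\psi\|^2+a_i(\varphi)=a_i(\varphi,\psi)-\ip\varphi{D_v\psi}+\ip G{\varphi-\psi}.
\]
We have $\|D_v\psi\|\leq C_{K,m}[v]$ and $\|G\|\leq C[U]$. By Proposition \ref{energy}, the right-hand side is therefore at most $C_{K,m}(1+a(U)^{\frac12})$, and its integral over $(0,t)$ is at most $C_{K,m}\sqrt t$. Finally, $\|P_n\varphi_0-\psi\|\leq\|\varphi_0-\psi\|$.
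\end{proof}

\begin{proposition}\label{local}
For $K>0$ and $m\geq1$, there are $\varepsilon=\varepsilon(K)>0$ and $\tau=\tau(K,m)\in(0,1]$ with the following property. If $U_0$ is as in Theorem \ref{thm} and
\[
\|(v_0,T_0,\partial_zv_0)\|\leq K,\qquad\|v_0-P_mv_0\|\leq\varepsilon,
\]
then there is a $z$-weak solution on $[0,\tau]$ with datum $U_0$.
\end{proposition}

\begin{proof}
\textbf{Step 1. The bound on $v_z$.}
Let $U$ be the $n$-th Galerkin solution, $n\geq m$, and let $u=v_z$ and $t\leq1$. By \eqref{oneD} and \eqref{Lad},
\begin{align*}
Q&\leq\int_M|\tv|_\infty^2|u|_2^2\leq2\int_M|v|_2|u|_2^3\leq2\|v\|_{4,2}\|u\|_{4,2}^3\\
&\leq C\|v\|^{\frac12}\|\nH v\|^{\frac12}\|u\|^{\frac32}\|\nH u\|^{\frac32}.
\end{align*}
Insert this into Proposition \ref{vz}, and use the Young inequality and $\|v\|\leq C_K$. For $Y=1+\|u\|^2$, we obtain
\begin{equation}\label{Ric}
Y'+\frac12a_1(u)\leq C_K\big(a_1(v)+\|\nH T\|\big)Y^3.
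\end{equation}
Now $Y(0)\leq1+K^2$ by Lemma \ref{lem2}(i), and $\int_0^t\|\nH T\|ds\leq C_K\sqrt t$ by Proposition \ref{energy}. Dividing \eqref{Ric} by $Y^3$, integrating, and applying Proposition \ref{shift} to $v$, we get
\[
Y(t)^{-2}\geq(1+K^2)^{-2}-C_K\varepsilon^2-C_{K,m}\sqrt t.
\]
Choose $\varepsilon(K)$ and then $\tau(K,m)$ so that $C_K\varepsilon^2$ and $C_{K,m}\sqrt\tau$ are both at most $\frac14(1+K^2)^{-2}$. Then $Y\leq2(1+K^2)$ on $[0,\tau]$, and \eqref{Ric} also bounds $\int_0^\tau a_1(u)dt$. Hence $\int_0^\tau\Lambda(v)dt\leq C_K$.

\textbf{Step 2. The remaining bounds.}
These follow from the Gr\"onwall inequality, with no further restriction on $\tau$. Proposition \ref{Tz} and Lemma \ref{lem2}(i) bound $\sup\|T_z\|^2+\int_0^\tau a_2(T_z)dt$, and hence $\int_0^\tau\Lambda(U)dt$. By \eqref{H1U},
\[
\frac d{dt}\big(t\,a(U)\big)+t\|\partial_tU\|^2+\frac t2\|AU\|^2\leq C\Lambda(U)\,t\,a(U)+a(U)+C[U]^2,
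\]
and the last two terms are integrable by Proposition \ref{energy}. In view of Lemma \ref{lem2}(ii), the Galerkin solutions, now denoted by $U_n=(v_n,T_n)$, are thus bounded in all the norms of Definition \ref{def} on $[0,\tau]$, uniformly in $n\geq m$.

\textbf{Step 3. The limit.}
For each $\delta>0$, the sequence $U_n$ is bounded in $L^\infty(\delta,\tau;H^1)\cap H^1(\delta,\tau;L^2)$. By the Rellich and Arzel\`a--Ascoli theorems, a subsequence converges to some $U=(v,T)$ in $C([\delta,\tau];L^2)$ for every $\delta>0$. It also converges weakly or weakly-$*$ in the Lebesgue--Sobolev spaces of Definition \ref{def}. The limit inherits the bounds, the constraint \eqref{Ediv}, and the boundary conditions \eqref{BC}.

Let $\Phi$ be $(e_j,0)$ or $(0,\vartheta_j)$. In the identity
\[
\ip{D_{v_n}U_n}\Phi=-\ip{U_n}{D_{v_n}\Phi},
\]
the factor $U_n$ converges strongly and $D_{v_n}\Phi$ converges weakly in $L^2(\delta,\tau;L^2)$. The other terms of \eqref{abs} are linear. Thus, for a.e.\ $t$, the function $\partial_tU+AU+D_vU-(F,0)$, which is in $L^2$ by \eqref{Dv}, is orthogonal to every such $\Phi$. This gives \eqref{ET} and, by (b), also \eqref{Ev}.

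Finally, apply Proposition \ref{shift} with any $l$ in place of $m$, and let $n\to\infty$ and then $t\to0$. This gives
\[
\limsup_{t\to0}\|U(t)-U_0\|\leq2\|U_0-P_lU_0\|.
\]
Letting $l\to\infty$, we conclude that $U\in C([0,\tau];\mathcal H\times L^2)$ and $U(0)=U_0$.
\end{proof}

\section{Proof of Theorem \ref{thm}}\label{secproof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm}}]
\textbf{(i) Existence.}
We use the uniqueness on finite intervals, which is proved independently in (ii). Since $P_mv_0\to v_0$ in $L^2$, Proposition \ref{local} gives a local solution. Let $[0,t^*)$ be its maximal interval of existence, and suppose that $t^*<\infty$. Fix $s\in(0,t^*)$, and note that $v(s)\in\mathcal V\subset L^4$.

By Proposition \ref{energy}, $\|U\|$ is bounded and $[U]^2$ is integrable on $(0,t^*)$. We now apply the Gr\"onwall inequality three times on $[s,t^*)$.
\begin{itemize}
\item Proposition \ref{L4} shows that $Q$ is integrable.
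\item Proposition \ref{vz} then shows that $\|v_z\|$ is bounded and $a_1(v_z)$ is integrable. Hence $\Lambda(v)$ is integrable.
\item Inequality \eqref{H1v} then shows that $a_1(v)$ is bounded.
\end{itemize}
So there is a $K$ such that $\|(v,T,v_z)\|\leq K$ and $a_1(v)\leq K$ on $[s,t^*)$. Choose $m$ with $K\leq\lambda_{m+1}\varepsilon(K)^2$. Then, on $[s,t^*)$,
\[
\|v-P_mv\|^2\leq\frac{a_1(v)}{\lambda_{m+1}}\leq\varepsilon(K)^2.
\]

Let $\tau=\tau(K,m)$, and pick $t_1\in(s,t^*)$ with $t_1+\tau>t^*$ and $T_z(t_1)\in L^2$. Proposition \ref{local} gives a $z$-weak solution on $[t_1,t_1+\tau]$ starting from $U(t_1)$. By uniqueness, it coincides with $U$ on $[t_1,t^*)$. As the two intervals overlap, the two solutions together form a $z$-weak solution on $[0,t_1+\tau]$. This contradicts the maximality of $t^*$, and so $t^*=\infty$.

\textbf{(ii) Uniqueness and continuous dependence.}
Let $U$ and $\widehat U$ be $z$-weak solutions on $[0,\fT]$, and set $\Theta=(\omega,\theta)=U-\widehat U$. Test the difference of their equations \eqref{abs} with $\Theta$, and note that $D_vU-D_{\widehat v}\widehat U=D_{\widehat v}\Theta+D_\omega U$. By \eqref{skew}, \eqref{tri}, and Lemma \ref{lem1},
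\begin{align*}
\frac12\frac d{dt}\|\Theta\|^2+a(\Theta)&=-\ip{D_\omega U}\Theta+\Big\langle\int_{-h}^z\nH\theta\,d\xi,\omega\Big\rangle\\
&\leq C\Lambda(U)^{\frac12}\|\Theta\|[\Theta]+C\Lambda(U)^{\frac14}\|\Theta\|^{\frac12}[\Theta]^{\frac32}.
\end{align*}
Since $[\Theta]^2\leq\|\Theta\|^2+Ca(\Theta)$, the Young inequality gives
\[
\frac d{dt}\|\Theta\|^2+a(\Theta)\leq C\Lambda(U)\|\Theta\|^2.
\]
Recall that $\Lambda(U)\in L^1(0,\fT)$ and $\Theta\in C([0,\fT];L^2)$. Applying the Gr\"onwall inequality on $[s,t]$ and letting $s\to0$, we obtain
\[
\|\Theta(t)\|^2+\int_0^ta(\Theta)\,dt'\leq\exp\Big(C\int_0^{\fT}\Lambda(U)\,dt'\Big)\|U_0-\widehat U_0\|^2,\qquad0\leq t\leq\fT.
\]
This proves the uniqueness and the stated estimate.
\end{proof}

\end{document}
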